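\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathabx}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\DeclareMathOperator{\im}{im}
\newcommand{\HM}{\widecheck{\mathit{HM}}}
\newcommand{\HS}{\widecheck{\mathit{HS}}}
\newcommand{\HMbar}{\overline{\mathit{HM}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}

\title[Pin(2)-Homology of Plumbed 3-Manifolds]{A Short Computation of the Pin(2)-Monopole Floer Homology of Plumbed 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dai's theorem that lattice cohomology determines the Pin(2)-monopole Floer homology of a negative-definite plumbing with at most one bad vertex. We recover the full module structure, the three Manolescu correction terms, and the equality $\beta(-Y,s)=\bar\mu(Y,s)$. An elementary descent on characteristic vectors replaces the vanishing theorem for higher lattice cohomology and the Lefschetz fixed-point theorem, and it locates $\bar\mu$ at the same time. A single dimension identity replaces the case-by-case decomposition of the Gysin sequence. Almost-rational plumbings are treated at the end.
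\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The purpose of this paper is to simplify Dai's computation \cite{Dai} of the Pin(2)-monopole Floer homology of plumbed 3-manifolds. Ozsv\'ath and Szab\'o \cite{OS} described the ordinary Floer homology of a negative-definite plumbing with at most one bad vertex, and N\'emethi \cite{Nem1,Nem2} recast their answer as lattice cohomology. For a self-conjugate spin$^c$ structure, the lattice cohomology carries an involution $J$. Dai showed that this involution determines the Pin(2)-homology through the Gysin sequence.

The use of the Gysin sequence for such computations goes back to Lin \cite{Lin2}. In Manolescu's version of the theory \cite{Man1}, Seifert spaces were treated by Stoffregen \cite{Stoff}. Dai, Sasahira, and Stoffregen \cite{DSS} later determined the whole Pin(2)-equivariant Floer spectrum of an almost-rational plumbing, using an exact triangle of spectra and equivariant homotopy theory. See also \cite{DM} and \cite{Jo} for involutive and Real counterparts. As in \cite{Dai}, our results concern Lin's version of the theory \cite{Lin1}.

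The paper is arranged as follows. The rest of this section fixes notation and states the background results. Section \ref{sec2} proves the next two theorems, whose precise forms are Theorems \ref{main} and \ref{terms}. Here $Y$ is the boundary of the plumbing on a negative-definite tree with at most one bad vertex, and $s$ is a self-conjugate spin$^c$ structure on $Y$.

\begin{thm}[Dai]\label{intro1}
The module $\HS(-Y,s)$ is determined by the lattice cohomology of $(Y,s)$ together with the involution $J$.
\end{thm}

\begin{thm}[Dai]\label{intro2}
The graded group $\HS(-Y,s)$ and the Manolescu correction terms of $(-Y,s)$ depend only on the ranks of the groups $\HM_q(-Y,s)$.
\end{thm}

Section \ref{sec3} records the following consequence, which is the analogue in Lin's theory of a conjecture of Manolescu \cite{Man2}. It then extends all three theorems to almost-rational graphs.

\begin{thm}[Dai]\label{intro3}
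The invariant $\beta(-Y,s)$ equals the Neumann--Siebenmann invariant $\bar\mu(Y,s)$.
\end{thm}

We start from the same two Floer-theoretic results as Dai, namely the Ozsv\'ath--Szab\'o isomorphism and Lin's Gysin sequence. We also keep his observation that two of the Gysin maps compose to $1+J$, which we reprove as Lemma \ref{composite}. The other two steps are simplified.

\begin{enumerate}
\item To find the $J$-invariant components of the sublevel sets, \cite{Dai} combines N\'emethi's vanishing theorem for higher lattice cohomology with the Lefschetz fixed-point theorem. It then uses the contractibility of large sublevel sets to find the towers. We use none of these results, and no cubes of dimension above one. Instead we lower the largest coordinate of a characteristic vector until all coordinates are $0$ or $\pm1$ (Lemma \ref{descent}). This process ends at the Wu vector, up to signs, so Theorem \ref{intro3} needs no further argument.

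\item In \cite{Dai} the Gysin sequence is split into subcomplexes by choosing bases and chasing diagrams in several cases, and the module structure is then reassembled. We show directly that the Pin(2)-homology vanishes in one residue class of gradings modulo four. The Gysin maps are then themselves the required module isomorphisms. The identity (\ref{count}) behind this is an instance of the derived exact couple, which Dai considers in \cite[Section 3.2]{Dai} in order to study ranks for more general manifolds.
\end{enumerate}
All coefficients lie in $\F=\Z/2\Z$.

\subsection{Pin(2)-Monopole Floer Homology}\label{sec11}

Let $s$ be a self-conjugate spin$^c$ structure on a rational homology sphere $Y$. The monopole Floer homology $\HM(Y,s)$ of \cite{KM} is a $\mathbb{Q}$-graded $\F[U]$-module, with $\deg U=-2$. For large $n$ the image of $U^n$ is a single tower $\mathcal{U}^+_{2\delta}$. Here $\mathcal{U}^+_d$ denotes $\F[U,U^{-1}]/U\F[U]$ with its lowest element in grading $d$, and $\delta=\delta(Y,s)$ is the Fr\o yshov invariant. In particular $\HM(S^3)=\mathcal{U}_0^+$.

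We use the following facts from \cite[Chapters 3 and 4]{Lin1}. The group $\HM(Y,s)$ and its cobordism maps can be computed from a Morse--Bott complex $C$, on which conjugation acts by an involution $j$. The homology of the invariant subcomplex $C^{\mathrm{inv}}$ is $\HS(Y,s)$. It is a module over
\[
\mathcal{R}=\F[V,Q]/(Q^3),\qquad \deg V=-4,\quad \deg Q=-1.
\]
The inclusion $(1+j)C\subseteq C^{\mathrm{inv}}$ is a quasi-isomorphism, and with this identification the sequence
\begin{equation}\label{ses}
0\to C^{\mathrm{inv}}\to C\xrightarrow{1+j}(1+j)C\to0
\end{equation}
induces the \emph{Gysin sequence}
\begin{equation}\label{gysin}
\cdots\to\HS_{q+1}\xrightarrow{Q}\HS_q\xrightarrow{\iota}\HM_q\xrightarrow{\pi}\HS_q\xrightarrow{Q}\HS_{q-1}\to\cdots.
\end{equation}
This is an exact sequence of $\mathcal{R}$-modules, where $V=U^2$ and $Q=0$ on $\HM$.

For large $n$ the image of $V^n$ in $\HS(Y,s)$ is a sum $\mathcal{V}_c^+\oplus\mathcal{V}_b^+\oplus\mathcal{V}_a^+$ of three $V$-towers, with the subscripts again denoting lowest gradings. Multiplication by $Q$ maps the first onto the second and the second onto the third. The Manolescu correction terms are defined by $a=2\alpha$, $b=2\beta+1$, and $c=2\gamma+2$.

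\subsection{Lattice Cohomology}\label{sec12}

Let $\Gamma$ be a negative-definite weighted tree with $|\Gamma|$ vertices. Write $m(v)$ and $d(v)$ for the weight and valency of a vertex $v$, and write $u\sim v$ for adjacency. The vertex $v$ is \emph{bad} if $m(v)+d(v)>0$. Let $W=W(\Gamma)$ be the plumbing and $Y=Y(\Gamma)$ its boundary. The lattice $L=H_2(W;\Z)$ has the vertices as a basis, and we regard $H^2(W;\Z)$ as the dual lattice in $L\otimes\mathbb{Q}$.

Spin$^c$ structures on $W$ correspond to characteristic vectors, that is, to those $k\in H^2(W;\Z)$ with $k\cdot v\equiv v\cdot v \pmod 2$ for all $v$. The ones restricting to a given $s$ on $Y$ form a coset $K$ of $2L$. Define the \emph{height} of $k\in K$ by
\[
h(k)=-\tfrac14\left(k^2+|\Gamma|\right).
\]
For every vertex $v$ we have
\begin{equation}\label{step}
h(k-2v)-h(k)=k\cdot v-v\cdot v\in2\Z.
\end{equation}
We call a grading \emph{even} if it lies in the coset $h(K)+2\Z$, and \emph{odd} if it lies in $h(K)+1+2\Z$.

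For even $q$, let $S_q$ be the finite graph on $\{k\in K: h(k)\le q\}$ in which two vectors are joined when they differ by $\pm2v$ for some vertex $v$. Put
\[
\HH_q=\{\text{functions } S_q\to\F \text{ that are constant on each component}\},
\]
and let $U\colon\HH_q\to\HH_{q-2}$ be restriction. Set $\HH_q=0$ for odd $q$, and $\HH=\bigoplus_q\HH_q$. For any $k\in K$, the substitution $x\mapsto k+2x$ identifies the 1-skeleta of N\'emethi's sublevel sets with the graphs $S_q$. Thus $\HH$ is the lattice cohomology denoted $\HH^0(\Gamma,k)[\sigma]$ in \cite{Dai}, where $\sigma=h(k)$.

After removing a ball, view $W$ as a cobordism from $-Y$ to $S^3$. The map $\HM(W,k)$ sends $\HM_q(-Y,s)$ to $\HM_{q-h(k)}(S^3)$, which is $\F$ if $k\in S_q$ and zero otherwise. So each $\xi\in\HM_q(-Y,s)$ defines a function
\[
T\xi\colon S_q\to\F,\qquad (T\xi)(k)=\HM(W,k)(\xi).
\]

\begin{thm}[Ozsv\'ath--Szab\'o {\cite[Theorem 2.1]{OS}}]\label{OSthm}
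If $\Gamma$ has at most one bad vertex, then $T\colon\HM(-Y,s)\to\HH$ is an isomorphism of graded $\F[U]$-modules. In particular, $\HM(-Y,s)$ vanishes in odd gradings.
\end{thm}

Ozsv\'ath and Szab\'o state this for Heegaard Floer homology, and the monopole form above is taken as known in \cite{Dai}. For completeness, Section \ref{sec33} explains how to pass from one to the other.

\section{The Pin(2)-Homology of Plumbed 3-Manifolds}\label{sec2}

In this section $\Gamma$ has at most one bad vertex and $s$ is self-conjugate. Then $K=-K$, so $2k\in2L$ for each $k\in K$. Hence $K\subseteq L$, and we may write $k=\sum_v k_v v$ with integers $k_v$. Exactly one $w\in K$ has all its coordinates in $\{0,1\}$. This is the \emph{Wu vector}, and we put
\[
\rho=h(w).
\]
In coordinates, (\ref{step}) reads
\begin{equation}\label{stepcoord}
h(k-2v)-h(k)=m(v)(k_v-1)+\sum_{u\sim v}k_u\in2\Z.
\end{equation}

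\subsection{The Involution on Lattice Cohomology}

The map $k\mapsto-k$ preserves each $S_q$, and so defines a $U$-equivariant involution $(Jf)(k)=f(-k)$ of $\HH$. Write
\[
D=1+J,\qquad \HH'=\ker D/\im D.
\]
The module $\HH'$ is Dai's \emph{derived lattice cohomology}. Call a component $X$ of $S_q$ \emph{symmetric} if $X=-X$.

\begin{lem}\label{descent}
If $q<\rho$, then $S_q$ has no symmetric component. If $q\ge\rho$, it has exactly one, namely the component of $w$.
\end{lem}

\begin{proof}
Let $B=\{k\in K:|k_v|\le1\text{ for all }v\}$ be the set of vectors obtained from $w$ by changing signs of coordinates. We first recall why $h=\rho$ on $B$ (compare \cite[Section 3.1]{Dai}). If the forest spanned by the support of $w$ had an edge, it would have a vertex $v$ with exactly one neighbor. Then (\ref{stepcoord}) for $k=w$ would give $1\in2\Z$. So the support spans no edge, and sign changes do not alter $w^2$. For $q\ge\rho$, the set $B=-B$ is therefore a connected subset of $S_q$, and the component of $w$ is symmetric.

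It remains to show that every symmetric component $X$ of any $S_q$ meets $B$. Let $v_0$ be the bad vertex, or any vertex if none is bad. Along a path in $X$ from a vector to its negative, the $v_0$-coordinate reverses sign in steps of size at most two. Hence $X$ contains a vector $k$ with $|k_{v_0}|\le1$. Choose such a $k$ with $\sum_v|k_v|$ as small as possible, and suppose that $N=\max_v|k_v|\ge2$.

The vertices $v$ with $|k_v|=N$ span a forest not containing $v_0$. Pick one that has at most one neighbor in this forest. Replacing $k$ by $-k$ if necessary, we may assume $k_v=N$. Since $v$ is not bad, (\ref{stepcoord}) gives
\[
h(k-2v)-h(k)\le m(v)(N-1)+d(v)(N-1)+1\le1.
\]
The left side is even, so it is at most zero. Thus $k-2v\in X$. This vector has the same $v_0$-coordinate as $k$, and $|N-2|<N$, contradicting the choice of $k$. Hence $k\in B$.
\end{proof}

Let $\one_q\in\HH_q$ be the constant function $1$, which is zero if $S_q$ is empty. Clearly $D\one_q=0$ and $U\one_q=\one_{q-2}$.

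\begin{cor}\label{derived}
We have $\HH'\cong\mathcal{U}_\rho^+$, and $\HH'_q$ is spanned by the class of $\one_q$. For even $q$, the rank of $\HH_q$ is odd exactly when $q\ge\rho$.
\end{cor}

\begin{proof}
The components that are not symmetric are exchanged in pairs. So $\ker D$ consists of the $J$-invariant functions, and $\im D$ consists of those that also vanish on all symmetric components. Now apply Lemma \ref{descent}.
\end{proof}

In particular, our $\rho$ is the number $\rho=r+\sigma$ of \cite{Dai}. We can now state the precise form of Theorem \ref{intro1}, which is \cite[Theorem 2.3]{Dai}. It is proved in the next subsection.

\begin{thm}\label{main}
There are isomorphisms
\[
\HS_q(-Y,s)\cong
\begin{cases}
0 & \text{if } q\equiv\rho+3 \pmod 4,\\
(\ker D)_q & \text{if } q\equiv\rho+2 \pmod 4,\\
\HH'_{q-1} & \text{if } q\equiv\rho+1 \pmod 4,\\
(\HH/\im D)_q & \text{if } q\equiv\rho \pmod 4,
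\end{cases}
\]
under which $V$ acts as $U^2$. For $q\equiv\rho\pmod4$, the maps $Q\colon\HS_{q+2}\to\HS_{q+1}$ and $Q\colon\HS_{q+1}\to\HS_q$ become, respectively,
\[
(\ker D)_{q+2}\twoheadrightarrow\HH'_{q+2}\xrightarrow{U}\HH'_q
\qquad\text{and}\qquad
\HH'_q\hookrightarrow(\HH/\im D)_q,
\]
where the unlabeled arrows are the natural quotient and inclusion. In the remaining gradings $Q$ is zero.
\end{thm}

From this we deduce the numerical statement \cite[Theorem 2.4]{Dai}.

\begin{thm}\label{terms}
The Fr\o yshov invariant $\delta=\delta(-Y,s)$ satisfies $2\delta=\min_K h$, and
\[
\alpha(-Y,s)=\beta(-Y,s)=\frac{\rho}{2},\qquad
\gamma(-Y,s)=
\begin{cases}
\delta & \text{if } 2\delta\equiv\rho \pmod 4,\\
\delta-1 & \text{if } 2\delta\equiv\rho+2 \pmod 4.
\end{cases}
\]
The odd part of $\HS(-Y,s)$ is the tower $\mathcal{V}^+_{\rho+1}$. For even $q$,
\[
\dim\HS_q(-Y,s)=\left\lceil\tfrac12\dim\HM_q(-Y,s)\right\rceil.
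\]
\end{thm}

\begin{proof}
The finite graph $S_q$ lies in a single component of $S_{q+2n}$ when $n$ is large. So the image of a high power of $U$ in $\HH_q$ is spanned by $\one_q$. Since the constants lie in $\ker D$, they span the tower in each of $\HH$, $\ker D$, $\HH'$, and $\HH/\im D$. In the first two modules, $\one_q$ is nonzero exactly when $q\ge\min h$, which gives $2\delta=\min h$. In the last two, it is nonzero exactly when $q\ge\rho$. Theorem \ref{main} now shows that $a=\rho$, that $b=\rho+1$, and that $c$ is the least $q\ge2\delta$ with $q\equiv\rho+2\pmod4$. This gives the correction terms and the odd part.

Suppose $S_q$ has $p$ exchanged pairs of components and $\epsilon\in\{0,1\}$ symmetric ones. Then $\HH_q$ has dimension $2p+\epsilon$, while the kernel and cokernel of $D$ on $\HH_q$ both have dimension $p+\epsilon$.
\end{proof}

Theorem \ref{intro2} follows, because $2\delta$ is the lowest grading in which $\HM(-Y,s)$ is nonzero and $\rho$ is the lowest in which its rank is odd.

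\subsection{The Gysin Sequence}

Identify $\HM(-Y,s)$ with $\HH$ by means of $T$. The following observation and the idea of its proof are due to Dai \cite[Lemma 2.5]{Dai}.

\begin{lem}\label{composite}
In the Gysin sequence of $(-Y,s)$, we have $\iota\pi=D$.
\end{lem}

\begin{proof}
By (\ref{ses}), $\iota\pi=1+j_*$. Conjugation identifies the Seiberg--Witten moduli spaces of $(W,k)$ with those of $(W,-k)$ for the conjugate perturbation, and it acts by $j$ on the limits at both ends. Cobordism maps do not depend on the perturbation, so
\[
\HM(W,k)\circ j_*=j_*\circ\HM(W,-k).
\]
On $\HM(S^3)$ the involution $j_*$ is the identity, since each graded piece is $0$ or $\F$. Hence $(Tj_*\xi)(k)=(T\xi)(-k)$, which says that $j_*=J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $P_q=\HS_q(-Y,s)$, and let $q$ be even. Since $\HH$ vanishes in odd gradings, (\ref{gysin}) breaks into exact sequences
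\[
0\to P_{q+1}\xrightarrow{Q}P_q\xrightarrow{\iota}\HH_q\xrightarrow{\pi}P_q\xrightarrow{Q}P_{q-1}\to0.
\]
Using these for $q$ and $q+2$, together with $Q^3=0$, we find that inside $P_q$,
\begin{equation}\label{incl}
\ker\iota=QP_{q+1}=Q^2P_{q+2}\subseteq\ker Q=\im\pi.
\end{equation}
Inside $\HH_q$, the equation $D=\iota\pi$ gives
\[
\im D\subseteq\im\iota=\ker\pi\subseteq\ker D.
\]
By (\ref{incl}), the maps $\pi$ and $\iota$ induce isomorphisms
\[
\ker D/\ker\pi\cong\ker\iota\cong P_{q+1},
\qquad
\im\iota/\im D\cong P_q/\im\pi\cong P_{q-1}.
\]
Therefore
\begin{equation}\label{count}
\dim P_{q+1}+\dim P_{q-1}=\dim\HH'_q.
\end{equation}
By Corollary \ref{derived}, the right side is $0$ for $q<\rho$ and $1$ for $q\ge\rho$. So $P$ vanishes in odd gradings below $\rho$, and its dimensions in gradings $\rho+1,\rho+3,\rho+5,\dots$ are $1,0,1,0,\dots$. In particular, $P$ vanishes in every grading congruent to $\rho+3$ modulo $4$.

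If $q\equiv\rho+2\pmod4$, then $P_{q+1}=0$. So $\iota$ is injective, and it identifies $P_q$ with $\ker\pi=\ker\iota\pi=(\ker D)_q$.

If $q\equiv\rho\pmod4$, then $P_{q-1}=0$. So $\pi$ is surjective with kernel $\im\iota=\im\iota\pi$, and it identifies $(\HH/\im D)_q$ with $P_q$. Moreover, $Q$ identifies $P_{q+1}$ with $\ker\iota=\pi(\ker D)$, which is the subspace $\HH'_q$.

These identifications are induced by the $\mathcal{R}$-linear maps $\iota$, $\pi$, and $Q$, so $V$ acts as $U^2$. By construction, $Q\colon P_{q+1}\to P_q$ is the stated inclusion for $q\equiv\rho\pmod 4$. For the same $q$, the map $Q\colon P_{q+2}\to P_{q+1}$ is surjective, and $\iota$ carries its kernel $\im\pi$ to $\im D$. It therefore induces an isomorphism $\HH'_{q+2}\to\HH'_q$. By Corollary \ref{derived} so does $U$, since $q+2\ne\rho$. The two isomorphisms agree because these spaces are $0$ or $\F$. In the remaining gradings, the source or the target of $Q$ is zero.
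\end{proof}

\subsection{An Example}

\begin{exmp}[$\Sigma(2,3,7)$]
Let $\Gamma$ have a central vertex of weight $-1$, which is bad, and three leaves of weights $-2$, $-3$, and $-7$. Listing the central coordinate first, we have $w=(0;1,1,1)$ and $\rho=2$. The vectors $\pm(2;1,1,1)$ have height $0$. Thus lowering the largest coordinate can raise the height when that coordinate sits at the bad vertex. This is why the proof of Lemma \ref{descent} first uses symmetry to arrange $|k_{v_0}|\le1$.

It is well known that $\HM(-\Sigma(2,3,7))=\mathcal{U}_0^+\oplus\F$, with the extra summand in grading $0$. Theorem \ref{terms} then gives
\[
\HS(-\Sigma(2,3,7))=\mathcal{V}_0^+\oplus\mathcal{V}_3^+\oplus\mathcal{V}_2^+,\qquad(\alpha,\beta,\gamma)=(1,1,-1).
\]
After orientation reversal, these are the values found in \cite{Man1,Lin2}.
\end{exmp}

\section{Applications and Further Remarks}\label{sec3}

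\subsection{The Neumann--Siebenmann Invariant}

By definition \cite{Neu,Sieb},
\[
\bar\mu(Y,s)=\tfrac18\left(\operatorname{sign}(\Gamma)-w^2\right).
\]
Since $\operatorname{sign}(\Gamma)=-|\Gamma|$, this is $h(w)/2=\rho/2$. Theorem \ref{intro3} is therefore contained in Theorem \ref{terms}. Likewise, Corollary \ref{derived} contains Dai's description of $2\bar\mu(Y,s)$ as the lowest grading in which $\HM(-Y,s)$ has odd rank.

\subsection{Almost-Rational Plumbings}\label{sec32}

Dai remarks that his results also hold for \emph{almost-rational} graphs. These are the negative-definite trees that become rational, in the sense of singularity theory, when the weight of one vertex $v_0$ is lowered sufficiently. To cover this case we use three facts from \cite[Section 6.2 and Theorems 6.3 and 8.3]{Nem1}.
\begin{enumerate}
\item[(N1)] Negative-definite trees without bad vertices are rational. Rationality is preserved by lowering weights and by passing to connected subgraphs.
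\item[(N2)] For a rational graph and any spin$^c$ structure, every nonempty $S_q$ is connected.
\item[(N3)] For an almost-rational graph, $\mathit{HF}^+(-Y,s)\cong\HH$ as graded $\F[U]$-modules.
\end{enumerate}
In Section \ref{sec2}, the hypothesis on bad vertices entered only through Theorem \ref{OSthm} and through the claim that symmetric components meet $B$. The former is extended in Section \ref{sec33}, and the latter in the next lemma. Theorems \ref{main}, \ref{terms}, and \ref{intro3} then hold for almost-rational graphs with the same proofs.

\begin{lem}
If $\Gamma$ is almost-rational and $s$ is self-conjugate, then every symmetric component $X$ of $S_q$ meets $B$.
\end{lem}

\begin{proof}
For a set $A$ of vertices containing $v_0$, let $S_q^A$ be the subgraph of $S_q$ on the vectors with $|k_v|\le1$ for all $v\in A$. We claim that $S_q^A$ is connected or empty. Lower the weights on $A$ by $2t$, where $t$ is a large integer. The new graph is rational by (N1). The vectors in $w+2L$ remain characteristic, and their new heights are
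\[
h_t(k)=h(k)+\frac t2\sum_{v\in A}k_v^2.
\]
The sum equals $e=\sum_{v\in A}w_v$ if $|k_v|\le1$ on $A$, and it is at least $e+4$ otherwise. Since $h$ is bounded below, $S_q^A=\{h_t\le q+te/2\}$ for large $t$. The claim follows from (N2).

As in Lemma \ref{descent}, a nonempty connected subgraph invariant under $k\mapsto-k$ contains, for any given $v$, a vector with $|k_v|\le1$. So $X$ meets $S_q^{\{v_0\}}$, and hence contains it. For the same reason, $S_q^A$ stays nonempty as we add vertices to $A$ one at a time. When $A$ contains every vertex, $S_q^A\subseteq X\cap B$.
\end{proof}

\subsection{The Monopole Form of the Ozsv\'ath--Szab\'o Theorem}\label{sec33}

There is an isomorphism $\mathit{HF}^+\cong\HM$ of $\F[U]$-modules \cite{KLT,CGH,Taubes} that respects absolute gradings \cite{CG,HR,Ramos}. With \cite[Theorem 1.2]{OS} or (N3), it gives an abstract graded isomorphism
\begin{equation}\label{abstractiso}
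\HM(-Y,s)\cong\HH.
\end{equation}
As noted in \cite[Section 2.3]{DSS}, this alone does not show that the particular map $T$ is an isomorphism, a fact needed both here and in \cite{Dai}. We check it for every almost-rational $\Gamma$ and every $s$. The argument is part of the induction in \cite[Section 2]{OS}, and we claim no novelty for it.

We use the composition law and the following facts from \cite[Sections 27 and 39]{KM}. A spin$^c$ cobordism with $b_1=0$ between rational homology spheres induces an isomorphism on $\HMbar$ if $b^+=0$, and zero if $b^+>0$. The image of $\HMbar$ in $\HM$ is the tower. Each spin$^c$ map of a blown-up cobordism is a power of $U$ times a spin$^c$ map of the original one.

\smallskip
\noindent\emph{The map $T$ takes values in $\HH$.} Let $\xi$ have grading $q$, and suppose that $k$ and $k+2v$ lie in $S_q$. Factor the cobordism $W$ through the lens space bounding the disk bundle of $v$, so that the second piece is the punctured disk bundle. The two spin$^c$ structures agree on the first piece, so they send $\xi$ to the same class $\eta$. On the second piece, each induces a surjection of one tower onto another. Hence $(T\xi)(k)$ and $(T\xi)(k+2v)$ are both $1$ if $\eta\ne0$, and both $0$ otherwise. Also, $T$ commutes with $U$ because cobordism maps do.

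\smallskip
\noindent\emph{The map $T$ is an isomorphism.} Each $\HH_q$ is finite-dimensional, so by (\ref{abstractiso}) it suffices to prove injectivity. We induct on the amount by which $m(v_0)$ must be lowered to make $\Gamma$ rational. If $\Gamma$ is rational, both sides of (\ref{abstractiso}) are towers with the same lowest grading, by (N2). Since $W$ is negative-definite, $T$ is nonzero in high gradings, and so it is an isomorphism.

Otherwise, let $\Gamma_-$ be obtained by lowering $m(v_0)$ by one. Apply the surgery triangle \cite[Theorem 2.4]{KMOS} to the triad of \cite[Proposition 2.8]{OS}. Summed over spin$^c$ structures, it gives an exact sequence of 2-handle cobordism maps
\[
\HM(-Y(\Gamma-v_0))\xrightarrow{g}\HM(-Y(\Gamma))\xrightarrow{f}\HM(-Y(\Gamma_-)).
\]
By (N1)--(N3), the manifold $Y(\Gamma-v_0)$ is a connected sum of $L$-spaces, so the first group consists of towers. The cobordism defining $g$ is the handle of $v_0$ with its orientation reversed, and has $b^+=1$. Thus $g=0$ and $f$ is injective. The cobordism defining $f$, followed by $W(\Gamma_-)$, is a blow-up of $W(\Gamma)$. So if every spin$^c$ map of $W(\Gamma)$ kills $\xi$, then every spin$^c$ map of $W(\Gamma_-)$ kills $f(\xi)$. By induction $f(\xi)=0$, and hence $\xi=0$.

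\end{document}
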